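\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\de}{\mathop{}\!\mathrm d}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\sS}{\mathscr S}
\newcommand{\X}{\mathsf X}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title{The transition energies of the microcanonical vortex system}
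\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the first order phase transitions of the mean field entropy of
point vortices in a smooth bounded planar domain. We prove that a subset of
$(0,+\infty)$ is the set of transition energies of some domain if and only
if it is finite, and that the domain can be chosen simply connected. In
every domain of second kind the entropy is analytic and strictly convex for
large energy.

We also show that every sufficiently elongated convex domain has a
transition, at which the temperature jumps by a factor close to $3$. This
disproves a conjecture of Bartolucci.
\end{abstract}

\maketitle

\section{Introduction}

Onsager \cite{O} explained the large vortices of planar flows as negative
temperature states of a gas of point vortices. The mean field limit of his
theory was made rigorous in \cite{CLMP1,CLMP2,K}, and the resulting
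thermodynamics depends on the shape of the domain. In domains of first kind,
such as a disk, the entropy is a smooth concave function of the energy. In
domains of second kind, such as a long ellipse, it is not concave, and the
canonical ensemble misses all the states of large energy.

Much less is known in the second case. Bartolucci and De Marchis \cite{BDM}
proved that in thin ellipses the entropy stays concave in a small range of
energies beyond the canonical one. Bartolucci conjectured that in a convex
domain of second kind the entropy maximizers form a single branch, on which
the inverse temperature is an analytic function of the energy
\cite[Conjecture 2]{B}. Bartolucci, Jevnikar, Lee and Yang \cite{BJLY} proved
that the entropy is smooth and strictly convex for large energy if the domain
is convex or, more generally, strictly starshaped with a unique and
nondegenerate maximum of the Robin function. Benedetto, Caglioti and Nolasco
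\cite{BCN} discovered that the temperature can jump. Joining three or more
disks by thin channels they obtained a first order phase transition at low
energy, and with many deformed disks they obtained arbitrarily many
transitions at high energy.

These results leave open whether a domain can have infinitely many
transitions, which energies can occur, whether thin channels are needed, and
whether the entropy is eventually convex in every domain of second kind. Here
we answer these four questions.

\medskip

Let us fix the notation and state the known facts that we use. A
\emph{domain} is a bounded connected open set $\Omega\subset\R^2$ with
$C^\infty$ boundary. We denote by $G$ both the Dirichlet Green function of
$-\Delta$ and the associated operator, and we set
$\gamma(x,y)=G(x,y)+\frac1{2\pi}\ln|x-y|$. The Robin function is
$\gamma(x,x)$. A probability density $\rho$ has stream function $\Psi=G\rho$,
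and its entropy and energy are
\[
\cS(\rho)=-\int\rho\ln\rho,\qquad \cE(\rho)=\frac12\int\rho\Psi .
\]
The Microcanonical Variational Principle (MVP) is the problem
\[
\sS(E)=\sup\{\cS(\rho):\ \cE(\rho)=E\},\qquad E>0 .
\]
We write $E_m$ for the energy of the uniform density.

\begin{theorem}[Solutions of the MVP \cite{CLMP2}]\label{t:mvp}
In any domain, $\sS(E)$ is finite and attained for all $E>0$. Every maximizer
solves the mean field equation (MFE)
\begin{equation}\label{mfe}
\rho=\frac1Z\e^{-\beta\Psi},\qquad Z=\int_\Omega\e^{-\beta\Psi},
\end{equation}
for a unique $\beta\in\R$. The function $\sS$ is continuous, and decreasing
for $E\ge E_m$.
\end{theorem}

\begin{theorem}[The canonical range \cite{CLMP1,CLMP2,S,CCL,BL}]\label{t:cvp}
In any domain, for $\beta>-8\pi$ the MFE has exactly one solution. It is the
unique maximizer of $\cS-\beta\cE$, and the linearized MFE at fixed $\beta$
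has only the zero solution. Its energy decreases with $\beta$ and covers an
interval $(0,E_{-8\pi})$, on which $\sS$ is smooth and concave. For
$\beta=-8\pi$ there is a solution only if $E_{-8\pi}<+\infty$; it is then
unique and has energy $E_{-8\pi}$.
\end{theorem}

The domain is of \emph{first kind} if $E_{-8\pi}=+\infty$, and of
\emph{second kind} otherwise. Since we mostly deal with negative
temperatures, we set $b=-\beta$. By Theorem \ref{t:cvp}, a maximizer has
$b<8\pi$ if and only if $E<E_{-8\pi}$, and it has $b>8\pi$ if $E>E_{-8\pi}$.
For $b>0$, in terms of $U=b\Psi$ and $\lambda=b/Z$, the MFE reads
\begin{equation}\label{gelfand}
-\Delta U=\lambda\e^U,\qquad U|_{\pa\Omega}=0,
\end{equation}
and, with $\cD=\int|\nabla U|^2=\lambda\int U\e^U$,
\begin{equation}\label{thermo}
b=\lambda\int\e^U,\qquad \cE=\frac{\cD}{2b^2},\qquad
\cS=\ln Z-2b\,\cE=\ln\frac b\lambda-\frac{\cD}b .
\end{equation}
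Along any smooth family of solutions we have $\de\cS=-b\de\cE$.

Let $\cT(\Omega)$ be the set of the energies at which $\sS$ is not
differentiable. We shall see that at each of them $\sS$ has left and right
derivatives $\beta^-<\beta^+$, and that maximizers with these two inverse
temperatures coexist. So $\cT(\Omega)$ is the set of the \emph{first order
phase transitions}. Our results are the following.

\begin{main}[The possible transition energies]
For every domain $\Omega$ the set $\cT(\Omega)$ is finite (see Theorem
\ref{t:finite}). Conversely, every finite subset of $(0,+\infty)$ is equal to
$\cT(\Omega)$ for some simply connected domain $\Omega$ (see Theorem
\ref{t:prescribed}).
\end{main}

\begin{main}[Convexity at high energy]
In every domain of second kind, for all sufficiently large $E$ the entropy is
analytic and $\sS''(E)>0$ (see Theorem \ref{t:finite}).
\end{main}

\begin{main}[Phase transitions in convex domains]
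Every convex domain whose ratio between diameter and width exceeds a
universal constant has a first order phase transition, and
$\beta^-/\beta^+\to3$ at this transition as the ratio diverges (see Theorem
\ref{t:drop} and Corollary \ref{c:convex}).
\end{main}

The last statement disproves the conjecture in \cite{B}, already for
ellipses. We do not know if a convex domain can have more than one
transition.

From \cite{BCN} we take the strategy of solving first a problem on
disconnected, conformally deformed disks, and the device of comparing states
by exchanging mass and energy between the disks. Two disks turn out to be
enough for any number of transitions, and we control the maximizers at all
energies, so that no unwanted transition appears. In convex domains the
mechanism is the sudden formation of a droplet. The limit problem \eqref{J} is
the one found for planar droplets by Biskup, Chayes and Koteck\'y \cite{BCK};
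see \cite{GILM} for a similar condensation at negative temperature in a
lattice model.

Section \ref{s:res} contains two compactness lemmas. In Section \ref{s:high}
we describe the concentrated solutions, and we prove finiteness and convexity.
In Section \ref{s:pt} we find the transitions in elongated domains and in a
disconnected model. In Section \ref{s:dumb} we make the model connected.

\section{MVP for sets with a reservoir}\label{s:res}

A \emph{container} is a pair $\X=(\Lambda,X)$, where $\Lambda$ is a finite
union of domains with disjoint closures and $X\supset\Lambda$ is a bounded
measurable set. Densities are supported in $X$, while $G$ is the Green
function of $\Lambda$, extended by zero. The vorticity in the \emph{reservoir}
$X\setminus\Lambda$ thus carries entropy but no energy. A domain $\Omega$ is
identified with $(\Omega,\Omega)$. An \emph{equilibrium} is a maximizer for
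the MVP of the form $\rho=\one_X\e^{b\Psi}/Z$, with $b\in\R$. The relations
\eqref{thermo} hold with integrals over $X$.

The containers occurring in any one argument lie in a fixed disk $B$, so that
$0\le G(x,y)\le\frac1{2\pi}\ln(C/|x-y|)$ on $B\times B$. We measure their
distance by
\[
|X\triangle X'|+\|G-G'\|_{L^\infty\to L^\infty}
+d_H(\bar B\setminus\Lambda,\bar B\setminus\Lambda'),
\]
where $d_H$ is the Hausdorff distance. If $\X_n\to\X$ and $K\subset\Lambda$ is
compact, then for large $n$ the function $G_n(x,\cdot)-G(x,\cdot)$ is harmonic
in a fixed neighborhood of $K$, and it tends to zero in $L^1$ uniformly in
$x$. Therefore
\begin{equation}\label{gamman}
\gamma_n\to\gamma,\quad\nabla_y\gamma_n\to\nabla_y\gamma
\quad\text{uniformly on }B\times K .
\end{equation}
We often use Young's inequality
\begin{equation}\label{young}
su\le s\ln s-s+\e^u,\qquad s\ge0,\ u\in\R .
\end{equation}
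The first lemma is a variant of \cite[Theorem 5.1]{BCN}.

\begin{lemma}[Bounded energies]\label{l:comp}
Let $\X_n\to\X$, and let $\rho_n$ be equilibria of $\X_n$ with energies
$E_n\to E\in(0,+\infty)$. Along a subsequence $b_n\to b$, $Z_n\to Z$ and
$\Psi_n\to\Psi$ uniformly, where $b,Z,\Psi$ belong to an equilibrium of $\X$
with energy $E$.
\end{lemma}

\begin{proof}
Let $\sigma_n$ be densities with entropy bounded from below, converging weakly
in $L^1$ to $\sigma$. By \eqref{young}, $G_n\sigma_n$ is bounded in
$L^\infty$. It converges to $G\sigma$ in $L^1$, because $G$ is compact on
$L^1$ and, by symmetry, $\|G_n-G\|_{L^1\to L^1}\to0$. Since the $\sigma_n$ are
uniformly integrable, $\cE_n(\sigma_n)\to\cE(\sigma)$.

Now let $\sigma$ be any density in $X$ with finite entropy and energy $E$ (one
exists by Theorem \ref{t:mvp}), and let $\Phi=G\sigma$. As $\sigma\in L\ln L$,
we have $\Phi\in W^{2,1}_{\rm loc}(\Lambda)$, so $\sigma=-\Delta\Phi=0$ a.e.\
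on $\{\Phi=2E\}$. Hence
\begin{equation}\label{var}
v=\int\sigma(\Phi-2E)^2>0 .
\end{equation}
For small $s$ the density $\sigma^s=\sigma(1+s(\Phi-2E))$ has energy
$E+sv+O(s^2)$. So there are $s_n\to0$ such that the normalized restriction of
$\sigma^{s_n}$ to $X_n$ has energy $E_n$ in $\X_n$. Its entropy tends to
$\cS(\sigma)$, and we conclude that $\liminf\cS(\rho_n)\ge\sS(E)$.

By upper semicontinuity of $\cS$, a subsequence of $\rho_n$ converges weakly
in $L^1$ to a maximizer $\rho$ in $\X$ with energy $E$. On $X_n$ we have
\[
\ln\rho_n=b_n(\Psi_n-2E_n)-\cS(\rho_n).
\]
If $b_n\to\pm\infty$ along a subsequence, then $\rho=0$ a.e.\ on
$\{\pm(\Psi-2E)<0\}$. Since $\int\rho\Psi=2E$, this contradicts \eqref{var}
for $\sigma=\rho$. Thus $b_n$ is bounded, $\rho_n$ is bounded in $L^\infty$,
and we conclude by the compactness of $G$ on $L^\infty$.
\end{proof}

If $\sigma$ is an equilibrium, then $\cS(\sigma^s)=\cS(\sigma)-bsv+O(s^2)$.
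So, for every equilibrium of energy $E$,
\begin{equation}\label{touch}
\sS(E+h)\ge\sS(E)-bh+o(h)\qquad\text{as }h\to0 .
\end{equation}

For a fixed domain, the concentration statement in the next lemma goes back
to \cite{CLMP2}.

\begin{lemma}[Diverging energies]\label{l:conc}
Let $\X_n\to\X$, and let $\rho_n$ be equilibria of $\X_n$ with energies
$E_n\to+\infty$. Along a subsequence $\rho_n\rightharpoonup\delta_q$, where
$q\in\Lambda$ is a maximum point of the Robin function. Moreover
$b_n\to8\pi$, $\lambda_n\to0$, and $U_n\to8\pi G(\cdot,q)$ uniformly outside
any neighborhood of $q$ and in $C^2_{\rm loc}(\Lambda\setminus\{q\})$.
\end{lemma}

\begin{proof}
The functional $\mathcal L(\rho)=\cS(\rho)-2\iint\ln|x-y|\rho(x)\rho(y)$ is
invariant under translations and dilations. Its supremum $\mathcal L_*$ over
bounded densities with compact support is finite, by the logarithmic
Hardy--Littlewood--Sobolev inequality \cite{CL}. We have
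\[
\cS(\rho)+8\pi\cE_n(\rho)=\mathcal L(\rho)+4\pi\iint\gamma_n\,\rho\,\rho .
\]
Compare $\rho_n$ with an almost optimal density for $\mathcal L$, shrunk
around a maximum point of the Robin function until its energy is $E_n$. Using
\eqref{gamman} and $\gamma_n\le C$ we get
\begin{equation}\label{lower}
\cS(\rho_n)=-8\pi E_n+O(1),\qquad
\liminf\iint\gamma_n\,\rho_n\rho_n\ge\max_{x\in\Lambda}\gamma(x,x).
\end{equation}

Fix $r>0$ and $\alpha\in(0,2)$, and let $\theta_n=\sup_y\int_{B_r(y)}\rho_n$.
We use \eqref{young} with $s=\rho_n(y)$ and $u=\alpha\ln(r/|x-y|)$, multiply
by $\rho_n(x)$ and integrate over $|x-y|<r$. This gives
\[
4\pi\alpha E_n\le\theta_n\int\rho_n\ln^+\rho_n+O(1)=8\pi E_n\theta_n+O(1).
\]
So $\theta_n\to1$ for every $r$, and along a subsequence
$\rho_n\rightharpoonup\delta_q$ for some $q\in\bar B$. The function
$\gamma_n(x,\cdot)$ is subharmonic in $\R^2$, whence
\[
\gamma_n(x,y)\le\frac{(G_n1)(x)}{\pi r^2}+\frac{\ln(3r)}{2\pi},
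\qquad x,y\in B_r(q).
\]
If $q\notin\Lambda$, the first term vanishes as $n\to\infty$ and $x\to q$. As
$r$ is arbitrary, this contradicts \eqref{lower}. So $q\in\Lambda$, and $q$ is
a maximum point by \eqref{gamman} and \eqref{lower}.

Take a vector field $V\in C_c^\infty(\Lambda)$ equal to $x-q$ near $q$. From
$\nabla\rho_n=b_n\rho_n\nabla\Psi_n$ we obtain
\[
\int\rho_n\operatorname{div}V=-\frac{b_n}2\iint
\big(V(x)\cdot\nabla_xG_n+V(y)\cdot\nabla_yG_n\big)\rho_n(x)\rho_n(y).
\]
By \eqref{gamman} the kernel is uniformly bounded, and near $(q,q)$ it equals
$-\frac1{2\pi}+O(|x-q|+|y-q|)$. Hence $b_n\to8\pi$. Then
$\ln Z_n=\cS(\rho_n)+2b_nE_n\to+\infty$ and $\lambda_n\to0$.

Finally we argue as in \cite{BM}. The restriction $\rho_n'$ of $\rho_n$ to the
complement of $B_r(q)$ has vanishing mass, so $\e^{b_nG_n\rho_n'}$ is bounded
in $L^2(B)$ by Jensen's inequality, while $G_n(\rho_n-\rho_n')$ is bounded
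outside $B_{2r}(q)$. Since $Z_n\to+\infty$, we get $\rho_n\to0$ in
$L^2(B\setminus B_{2r}(q))$. With \eqref{gamman}, this gives the uniform
convergence of $U_n$ outside $B_{3r}(q)$. Interior estimates for
\eqref{gelfand} complete the proof.
\end{proof}

\section{The set of solutions at high energy}\label{s:high}

Near a degenerate critical point of the Robin function, concentrated solutions
need not be unique \cite{BGP}. We do not try to classify them. We show instead
that they are described by finitely many analytic equations, which stay
analytic at $\lambda=0$. The starting point, as in the blow-up analysis of
\cite{NS}, is Liouville's formula: if $f$ is holomorphic, $f'\ne0$ and $t>0$,
then
\[
W(t,f)=\ln\frac{|f'|^2}{(t+|f|^2)^2}\qquad\text{solves}\qquad-\Delta W=8t\e^W .
\]
Consider the subsequence of Lemma \ref{l:conc}, put the origin of the complex
coordinate $z$ at $q$, and set $t_n=\lambda_n/8$.

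\begin{lemma}\label{l:liou}
In a disk $B_{2R}\Subset\Lambda$ centered at $0$ we have $U_n=W(t_n,f_n)$ for
large $n$, where $f_n$ is holomorphic, $f_n'(0)>0$ and $f_n''(0)=0$. The $f_n$
converge uniformly to an injective function $f_0$ with $f_0(0)=0$. The radius
$R$ and the function $f_0$ depend only on $\Lambda$ and $q$.
\end{lemma}

\begin{proof}
The function $w=\e^{-U_n/2}$ satisfies $ww_{z\bar z}-|w_z|^2=t_n$.
Differentiating in $z$, we see that $P_n=w_{zz}/w$ is holomorphic. Away from
$0$, $w$ converges in $C^2_{\rm loc}$ to $w_0=|z|^2\e^{-4\pi\gamma(z,0)}$. By
the maximum principle, $P_n$ converges uniformly in a disk around $0$. So do
the solutions $\phi_1,\phi_2$ of $\phi''=P_n\phi$ with Cauchy data $(1,0)$ and
$(0,1)$ at $0$.

Since $w$ is real and $w_{zz}=P_nw$, we have
$w=\sum a_{ij}\phi_i\bar\phi_j$ with a constant Hermitian matrix, and
evaluation at $0$ gives $\det(a_{ij})=t_n$. The limits of the four products
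$\phi_i\bar\phi_j$ are linearly independent on any annulus, so the matrices
converge. By the form of $w_0$, in the limit $a_{11}=a_{12}=0$ and $a_{22}>0$.
Set $f_n=a_{12}+a_{22}\phi_2/\phi_1$. Then $f_n'=a_{22}/\phi_1^2$ and
$w=(t_n+|f_n|^2)/|f_n'|$, and all the claims hold for $R$ small.
\end{proof}

Let $\mathcal H$ be the real Hilbert space of the holomorphic functions
$f\in H^3(B_R)$ with $f'(0)\in\R$ and $f''(0)=0$. Fix
$\chi\in C_c^\infty(B_{R/2})$ equal to $1$ on $B_{R/4}$. Since $H^2$ is a
Banach algebra, $W=W(t,f)$ is a real analytic function of
$(t,f)\in\R\times\mathcal H$ near $(0,f_0)$, with values in
$H^2(B_R\setminus B_{R/8})$ and in $C^2$ of any smaller closed annulus. Here
$t$ may have either sign. By the analytic implicit function theorem at $t=0$,
the equation
\begin{equation}\label{outer}
v=G\big[8t(1-\chi)\e^{\chi W+v}+2\nabla\chi\cdot\nabla W+W\Delta\chi\big]
\end{equation}
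has a locally unique solution $v=v(t,f)\in L^\infty(B)$. We define the
analytic map
\[
F(t,f)=v(t,f)-(1-\chi)W(t,f)\in H^2(B_R).
\]
Using $G_n$ in \eqref{outer} we obtain in the same way $v_n$ and $F_n$. The
functions in the range of $G_n-G$ are harmonic in $B_{2R}$, so $G_n\to G$ also
as operators from $L^\infty$ to $H^2(B_R)$. Hence $v_n\to v$ and $F_n\to F$ in
$C^1$ on a fixed neighborhood of $(0,f_0)$.

\begin{proposition}[Analytic description of the concentrated solutions]
\label{p:chart}\
\begin{enumerate}[i)]
\item If $t>0$ and $F(t,f)=0$, then $U=\chi W+v$ solves \eqref{gelfand} in
$\Lambda$ with $\lambda=8t$. For large $n$ we have $F_n(t_n,f_n)=0$, and the
corresponding solution in $\Lambda_n$ is $U_n$.
\item For these solutions, $b$ and $\cD+16\pi\ln t$ are restrictions of
functions of $(t,f)$ which are analytic near $(0,f_0)$. For $\X_n$, these
functions are bounded in $C^1$ uniformly in $n$.
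\item $\pa_fF(0,f_0)$ has finite dimensional kernel and closed range.
\end{enumerate}
\end{proposition}

\begin{proof}
i) By \eqref{outer}, $-\Delta U=8t\chi\e^W+8t(1-\chi)\e^U$, and $F=0$ means
that $U=W$ in $B_R$. Conversely, $(1-\chi)U_n$ solves \eqref{outer} with data
$G_n,t_n,f_n$, and it converges uniformly by Lemma \ref{l:conc}, necessarily
to $v(0,f_0)$. So it is equal to $v_n(t_n,f_n)$.

ii) Outside $B'=B_{R/2}$ we have $U=v$, and the contributions to $b$ and to
$\cD=8t\int U\e^U$ are analytic. In $B'$ we have $U=W$, and $f(\pa B')$ winds
once around $0$. Stokes' theorem gives
\begin{align*}
\int_{B'}8t\e^W&=\oint_{\pa B'}\frac{4|f|^2}{t+|f|^2}\de\arg f,\\
-2\int_{B'}8t\e^W\ln(t+|f|^2)&=-16\pi(1+\ln t)
+8t\oint_{\pa B'}\frac{1+\ln(t+|f|^2)}{t+|f|^2}\de\arg f .
\end{align*}
The remaining term $-\int_{B'}\Delta W\ln|f'|^2$ is a boundary integral by
Green's formula, since $\ln|f'|^2$ is harmonic. All these boundary integrals
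are analytic in $(t,f)$.

iii) We have $\pa_fF(0,f_0)\dot f=\dot v-(1-\chi)\dot W$, where
\begin{equation}\label{lin}
\dot W=2\re\Big(\frac{\dot f'}{f_0'}-\frac{2\dot f}{f_0}\Big),\qquad
\dot v=G[2\nabla\chi\cdot\nabla\dot W+\dot W\Delta\chi].
\end{equation}
By interior estimates, $\|\dot f\|_{L^2}$ controls $\dot v$ in $H^2(B_R)$ and
$\dot f$ in $H^3(B')$. By the Cauchy--Riemann equations, the derivatives of
$\dot f'/f_0'$ are controlled by those of its real part. Hence
\[
\|\dot f\|_{H^3}\le C\big(\|\pa_fF(0,f_0)\dot f\|_{H^2}+\|\dot f\|_{H^2}\big),
\]
and the claim follows from the compactness of $H^3\subset H^2$.
\end{proof}

A set or a function is called \emph{definable} if it can be described by a
first order formula over $\R$ involving polynomial inequalities, the
exponential, and finitely many functions analytic near a compact cube and
restricted to it. We use the o-minimality and the analytic cell decomposition
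of this structure, due to van den Dries and Miller \cite{DM}, in the following
form: \emph{after removing finitely many points, a definable function on an
interval, bounded or not, is analytic, and its second derivative is positive,
negative or identically zero on each remaining interval.}

\begin{theorem}[Finiteness and convexity]\label{t:finite}
For every domain $\Omega$, the set $\cT(\Omega)$ is finite and $\sS$ is $C^1$
outside it. At every $E$, the left and right derivatives of $\sS$ exist, are
the one-sided limits of $\sS'$, and are respectively the minimum and the
maximum of $\beta$ over the maximizers of energy $E$.

If $\Omega$ is of second kind, $\sS$ is analytic in $(E_{-8\pi},+\infty)$
except at finitely many points, and $\sS''(E)>0$ for all large $E$.
\end{theorem}

\begin{proof}
By Theorem \ref{t:cvp} we may assume that $\Omega$ is of second kind. Let
$\mathcal K$ be the weak closure, among the probability measures on
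$\bar\Omega$, of the set of the maximizers with $E\ge E_{-8\pi}$. It is a
compact metrizable space. By Lemmas \ref{l:comp} and \ref{l:conc}, each of its
points is either a maximizer or a mass $\delta_q$.

To $\delta_q$ we attach the map $F$ near $(0,f_0)$. To a maximizer we attach
the map $F(\lambda,U)=U-\lambda G\e^U$ on $\R\times H^2(\Omega)$, near the
corresponding solution of \eqref{gelfand}. In both cases $F$ is an analytic
map between Hilbert spaces, whose differential has finite dimensional kernel
and closed range. By the two lemmas and Proposition \ref{p:chart}, any sequence
of maximizers converging to the given point has a subsequence represented by
zeros of $F$ converging to the base point. So the zeros in any neighborhood of
the base point represent all the maximizers in some neighborhood in
$\mathcal K$.

Let $\Pi$ be the orthogonal projection on the range of the differential. Near
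the base point, $\{\Pi F=0\}$ is a finite dimensional analytic manifold, which
we parametrize by a compact cube. On this cube the zeros of $F$ are given by
the single analytic equation $\|F\|^2=0$. By \eqref{thermo} and Proposition
\ref{p:chart}, the set of the pairs $(\cE,\cS)$ of the corresponding solutions
(with $t>0$ in the first case) is definable.

Cover $\mathcal K$ by finitely many of these neighborhoods, and let
$\Sigma\subset\R^2$ be the union of the associated definable sets. Each point
of $\Sigma$ comes from a probability density, and each maximizer with
$E\ge E_{-8\pi}$ is represented. So
$\sS(E)=\max\{s:(E,s)\in\Sigma\}$ is definable on $[E_{-8\pi},+\infty)$.

It follows that $(0,+\infty)$ splits into finitely many intervals in whose
interior $\sS'$ is continuous and monotone, and analytic if $E>E_{-8\pi}$.
There $\sS'=\beta$ for every maximizer, by \eqref{touch}. By Lemma
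\ref{l:comp}, the one-sided limits of $\sS'$ at any $E$ are finite and are
values of $\beta$ for maximizers of energy $E$. They are the one-sided
derivatives, because $\sS$ is continuous, and by \eqref{touch} every other
value of $\beta$ lies between them.

On the last interval we have $\sS'<-8\pi$, and $\sS'\to-8\pi$ by Lemma
\ref{l:conc}. So $\sS''$ can be neither negative nor identically zero there.
\end{proof}

Later we need a uniqueness property of the type used in \cite{BJLY}, but
uniform under singular perturbations of the domain.

\begin{lemma}\label{l:uniq}
Let $\X_0$ be a container in which $\Lambda=D_1\cup D_2$ is the union of two
unit disks. There are $\bar E$ and an open neighborhood $\mathcal U$ of $\X_0$
such that, for $\X\in\mathcal U$, $E\ge\bar E$ and $j=1,2$, at most one
equilibrium of $\X$ with energy $E$ gives mass larger than $1/2$ to $D_j$.
\end{lemma}

\begin{proof}
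Otherwise there are $\X_n\to\X_0$ and pairs of distinct equilibria with equal
energies $E_n\to+\infty$, which concentrate at the center of the same disk
$D_j$. They correspond to zeros $(t_n,f_n)$ and $(\tilde t_n,\tilde f_n)$ of
$F_n$, with $t_n\ge\tilde t_n$, and here $f_0(z)=z$.

Let $\dot f=\sum c_kz^k$ be in the kernel of $\pa_fF(0,f_0)$. By \eqref{lin},
$\dot W=2\re\sum(k-2)c_kz^{k-1}$ extends, as $\dot v$, to a harmonic function
in $0<|z|<1$ which vanishes for $|z|=1$. Each Fourier mode of $\dot W$ is a
single power of $|z|$, so $\dot W=0$. As $c_1\in\R$ and $c_2=0$, we get
$\dot f=0$. Thus $\pa_fF(0,f_0)$ is bounded from below, and
$\|f_n-\tilde f_n\|\le C(t_n-\tilde t_n)$. Subtracting the relations
$\cD=2E_nb^2$ for the two solutions, we find
\[
\frac{t_n-\tilde t_n}{t_n}\le\ln t_n-\ln\tilde t_n\le CE_n(t_n-\tilde t_n).
\]
Since $E_n=O(|\ln t_n|)$, for large $n$ we get $t_n=\tilde t_n$ and
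$f_n=\tilde f_n$, a contradiction.
\end{proof}

\section{Phase transitions}\label{s:pt}

We present two independent mechanisms. In the first, a droplet condenses out
of an almost uniform state. In the second, the bulk of the vorticity moves
back and forth between two disks.

\subsection{Low energy transitions in elongated domains}

Let $\tau=G1$ be the torsion function of a domain $\Omega$ and $\bar\tau$ its
mean value. We introduce the dilation invariant numbers
\[
a=\frac{|\Omega|}{\max\tau},\qquad
\kappa=\frac{\int_\Omega(\tau-\bar\tau)^2}{(\max\tau)^3},\qquad
\ell=\Big(\frac{32\pi}3\,\kappa^2\ln\kappa\Big)^{1/3}.
\]

\begin{theorem}[Condensation]\label{t:drop}
There is a universal constant $\kappa_0$ such that every domain with
$\kappa\ge\kappa_0$ has a first order phase transition at an energy $E_*$ for
which, as $\kappa\to+\infty$ and uniformly in the domain,
\[
E_*-E_m\sim\frac32\,\frac\ell{a^2},\qquad
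\beta^-\sim-\frac32\,\frac{a\ell}\kappa,\qquad
\beta^+\sim-\frac12\,\frac{a\ell}\kappa .
\]
\end{theorem}

Dilations do not change $E$ and $\beta$, so we assume $\max\tau=1$. Then
$|\Omega|=a$, the function $\theta=\tau-\bar\tau$ satisfies $|\theta|\le1$ and
$\int\theta^2=\kappa\le a$, and $\|G\|_{L^2\to L^2}\le1$ by Schur's test. For
$g\ge-1$ set
\[
\phi(g)=(1+g)\ln(1+g)-g,\qquad I(g)=\int\phi(g),\qquad Y(g)=\frac12\int g\,Gg .
\]
Note that $\sqrt Y$ is a norm. If $\rho=(1+g)/a$ with $\int g=0$, then
\begin{equation}\label{gform}
\cS(\rho)=\ln a-\frac{I(g)}a,\qquad a^2(\cE(\rho)-E_m)=\int\theta g+Y(g).
\end{equation}
The next lemma gives the largest value of $Y$ compatible with a given $I$.

\begin{lemma}\label{l:drop}
Fix $c>0$. As $L\to+\infty$, the following holds uniformly in the domains with
$\max\tau=1$.
\begin{enumerate}[i)]
\item If $g\ge-1$, $I(g)\le cL$ and $h=g\one_{\{g>L/\ln L\}}$, then
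$\int h=o(L)$ and
\[
Y(g)\le\frac{I(h)^2+o(L^2)}{32\pi\ln L}.
\]
\item There is a bounded $h\ge0$ with $\int h=o(L)$, $I(h)\le(c+o(1))L$ and
\[
Y(h)\ge\frac{(c^2-o(1))L^2}{32\pi\ln L}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
i) The kernel of the Dirichlet resolvent $\mathcal R=(1-\Delta)^{-1}$ is
bounded by the Bessel kernel of the plane, which is square integrable. From
$G=\mathcal R+\mathcal R^2+\mathcal RG\mathcal R$ we deduce
$G(x,y)\le\frac1{2\pi}\ln^+\frac1{|x-y|}+C$, with $C$ universal. Since also
$\int G(x,y)\de y\le1$, for $\alpha\in(0,4\pi)$ we get
$\int(\e^{\alpha G(x,y)}-1)\de y\le C_\alpha$.

Let $k=L/\ln L$ and $m=\int h$. As $\phi(h)\ge h\ln h-h$, we have
$m(\ln k-1)\le I(h)$, so $m=o(L)$. Using \eqref{young} with $s=h/k$ and
$u=\alpha G$ on the set $\{h>k\}$, we find
\[
\alpha Gh\le\int h\ln(h/k)+kC_\alpha\le I(h)+kC_\alpha-m(\ln k-1).
\]
We multiply by $h$, integrate, and maximize over $m$:
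\[
2\alpha Y(h)\le\frac{(I(h)+kC_\alpha)^2}{4(\ln k-1)} .
\]
For $-1\le s\le k$ we have $s^2\le C\phi(s)k/\ln k$, so
$Y(g-h)\le\int(g-h)^2=O(L^2/\ln^2L)$. We conclude by the triangle inequality
for $\sqrt Y$, letting $\alpha\to4\pi$.

ii) Let $\delta=L^{-1/2}$ and
$\nu_z=\one_{B_\delta(z)\cap\Omega}/(\pi\delta^2)$. We claim that for some $z$
\begin{equation}\label{ball}
\int\nu_z\,G\nu_z\ge\frac{1-o(1)}{2\pi}\ln\frac1\delta .
\end{equation}
We average over translations, as Lieb does in \cite{L}. Let $\varphi$ be the
first Dirichlet eigenfunction, with $\|\varphi\|_2=1$ and extended by zero.
The product of the first eigenvalue and $\max\tau$ is bounded by a universal
constant \cite{BC}, so $\|\nabla\varphi\|_2\le C$. Let
$\eta(x)=\min\{\ln\frac1\delta,\ln^+\frac1{|x|}\}$ and
$v_z=\varphi\,\eta(\cdot-z)\in H^1_0(\Omega)$. Then
\[
\int\|\nabla v_z\|_2^2\de z=\|\nabla\eta\|_2^2+\|\nabla\varphi\|_2^2\|\eta\|_2^2
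\le2\pi\ln\frac1\delta+C .
\]
The average of $\varphi$ over disks of radius $\delta$ is within $C\delta$ of
$\varphi$ in $L^2$, so
\[
\int\Big(\int\nu_zv_z\Big)^2\de z\ge(1-C\delta)^2\ln^2\frac1\delta .
\]
Now \eqref{ball} follows from
$(\int\nu_zv_z)^2\le\|\nabla v_z\|_2^2\int\nu_zG\nu_z$. Since
$\phi(s)\le s\ln(1+s)$, the function $h=\frac{cL}{2\ln L}\nu_z$ has the
required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:drop}]
Consider any sequence of domains with $\kappa\to+\infty$, and set
$\eps=\ell/\kappa$ and $L=\ell^2/\kappa$. Then $\eps\to0$, $L\to+\infty$,
$L=o(\ell)$ and, by the choice of $\ell$, $L^2/(32\pi\ln L)\sim\ell$. Let
$(1+g)/a$ be maximizers whose energies satisfy $a^2(E-E_m)/\ell\to s>0$. We
claim that along a subsequence $b/(a\eps)\to s-y$, where $y$ is a minimum point
for
\begin{equation}\label{J}
J(s)=\min_{y\ge0}\Big(\frac12(s-y)^2+\sqrt y\Big).
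\end{equation}

First we bound $I(g)$ from above. Fix $y\in[0,s]$ and $u>s-y$. Take $h$ from
Lemma \ref{l:drop}-ii) with $c=\sqrt y$, or $h=0$ if $y=0$, and set
$g_0=u\eps\theta-\frac1a\int h$. Then $g_0\to0$ uniformly and
$\int g_0^2=(u^2+o(1))L$, so that $Y(g_0)=o(\ell)$. The function $g_0+h$ has
zero mean, and $\phi(g_0+h)\le\phi(g_0)+\phi(h)+2|g_0|h$. Hence
\[
I(g_0+h)\le\Big(\frac{u^2}2+\sqrt y+o(1)\Big)L,\qquad
\int\theta(g_0+h)+Y(g_0+h)\ge(u+y-o(1))\ell .
\]
By \eqref{gform} this competitor has energy larger than $E$. Since $\sS$
decreases beyond $E_m$, we obtain $\limsup I(g)/L\le J(s)$.

Now let $h$ be as in Lemma \ref{l:drop}-i). Along a subsequence $Y(g)/\ell$
has a finite limit $y$, and $I(h)\ge(\sqrt y-o(1))L$. By \eqref{gform}, both
$\int\theta g/\ell$ and $\int\theta(g-h)/\ell$ tend to $s-y$. Inequality
\eqref{young} can be written as $\phi(r)\ge ur-(\e^u-1-u)$. With $r=g-h$ and
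$u=(s-y)\eps\theta$ it gives $I(g-h)\ge(\frac12(s-y)^2-o(1))L$. As
$I(g)=I(h)+I(g-h)$, $y$ is a minimum point in \eqref{J}.

To identify $b$, write the MFE as $\ln(1+g)=\frac ba(\theta+Gg)+\text{const}$.
Testing with $g$, and using $\phi\ge0$,
\[
\int|g-\ln(1+g)|\le\int g\ln(1+g)=\frac ba\,O(\ell).
\]
Testing with $\theta$, and using $|\int\theta\,Gg|\le\sqrt{2\kappa Y(g)}=o(\kappa)$,
\[
\int\theta\ln(1+g)=\frac ba\,\kappa(1+o(1)).
\]
Since $\ell=o(\kappa)$, we get $\int\theta g=\frac ba\kappa(1+o(1))$, and the
claim is proved.

For $y>0$, the function in \eqref{J} exceeds its value at $0$ by
$y(\frac y2+y^{-1/2}-s)$, and $\frac y2+y^{-1/2}\ge\frac32$ with equality only
at $y=1$. So for $s<\frac32$ the only minimum point is $0$, and for
$s=\frac32$ the minimum points are $0$ and $1$. For $s>\frac32$ a minimum point
is positive and satisfies $s-y=\frac12y^{-1/2}$ and $s\ge\frac y2+y^{-1/2}$,
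whence $y\ge1$ and $s-y\le\frac12$.

Therefore, for large $\kappa$, no maximizer with
$1\le a^2(E-E_m)/\ell\le2$ has $b/(a\eps)=\frac34$. This ratio is larger than
$\frac34$ at the left end of the interval and smaller at the right end. By
Theorem \ref{t:finite}, $-\sS'/(a\eps)$ jumps across $\frac34$ at some $E_*$,
where there are maximizers on both sides of $\frac34$. In the limit this is
possible only for $s=\frac32$, with $s-y$ equal to $\frac32$ and $\frac12$.
\end{proof}

\begin{corollary}[Convex domains]\label{c:convex}
A convex domain of diameter $d$ and width $w$ has $\kappa\ge c\,d/w$, with
$c>0$ universal. So Theorem \ref{t:drop} applies as soon as $d/w$ is large.
\end{corollary}

\begin{proof}
Comparison with a strip gives $\max\tau\le w^2/8$. If $B_r(x)\subset\Omega$,
testing $-\Delta(\tau-\bar\tau)=1$ with a bump function gives
$\int_{B_r(x)}(\tau-\bar\tau)^2\ge cr^6$. The John ellipse of $\Omega$ has axes
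comparable with $d$ and $w$, so it contains at least $c\,d/w$ disjoint disks of
radius $cw$.
\end{proof}

For an ellipse with ratio $q$ between the axes, $\tau$ is a quadratic
polynomial and one finds $\kappa=\frac\pi6(q+q^{-1})$ and $a=12\kappa$. Thus
$\beta^-\sim-18\ell$ and $\beta^+\sim-6\ell$.

\subsection{Transitions between two disks}

For a domain of first kind and $\mu<1$, let
$\Theta(\mu)=\max(\cS+8\pi\mu\cE)$. By \eqref{thermo}, the solution of the MFE
with $b=8\pi\mu$ has
\begin{equation}\label{Theta}
\cE=\frac{\Theta'}{8\pi},\qquad\ln Z=(\mu\Theta)',\qquad
\lambda=\frac{8\pi\mu}Z,\qquad\cD=16\pi\mu^2\Theta' .
\end{equation}
For the unit disk $D$, the explicit solution gives $Z=\pi/(1-\mu)$ and
\[
\Theta_0'=\int_0^1\frac{s\de s}{1-s\mu},\qquad\lambda=8\mu(1-\mu),\qquad
\cD=-16\pi\big(\mu+\ln(1-\mu)\big).
\]
Given real numbers $\alpha,c_2,\dots,c_K$ and a small $\eps$, we deform $D$ by
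the conformal map $\Phi_\eps$ defined by
\[
\Phi_\eps(0)=0,\qquad
\Phi_\eps'(z)=\exp\frac12\Big(\eps^2\alpha+\eps\sum_{n=2}^Kc_nz^n\Big),
\]
and we set
\begin{equation}\label{k}
k(\mu)=\alpha+\frac14\sum_{n=2}^Kc_n^2\,\frac{1-\mu}{n+1-2\mu}.
\end{equation}
The next proposition is proved in Appendix \ref{app}. It extends the
computation in \cite[Appendix A]{BCN} to all Fourier modes, with a remainder
which is uniform up to $\mu=1$.

\begin{proposition}\label{p:def}
For small $\eps$, $\Phi_\eps(D)$ is a domain of first kind, and
$\Theta_\eps-\Theta_0=\eps^2k+O(\eps^3)$ in $C^m([-1,1])$ for every $m$. Its
entropy at the energy $e=\Theta_0'(\mu)/8\pi$ satisfies
\begin{equation}\label{seps}
\sS_\eps(e)=\sS_0(e)+\eps^2k(\mu)+O(\eps^3)
\quad\text{uniformly for }\mu\in[-\tfrac12,1).
\end{equation}
The estimates are locally uniform in $(\alpha,c_2,\dots,c_K)$.
\end{proposition}

From now on we fix energies $0<E_1<\dots<E_N$, with $N\ge1$.

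\subsubsection*{The unperturbed container}
Let $\X_0$ consist of two unit disks $D_1,D_2$ and of a square reservoir $Q$ of
area $A$, at positive distance from each other. We also consider the containers
in which each $D_j$ is replaced by a deformed disk $\Lambda_j$ with the same
center, with functions $k_1$ and $k_2$ in \eqref{k}.

For $(\mu_1,\mu_2)\in(0,1)^2$, let $U_j,\lambda_j,\cD_j$ refer to the solution
of the MFE in $\Lambda_j$ with parameter $8\pi\mu_j$. Define a probability
density by
\begin{equation}\label{trial}
\rho=\frac{\lambda_j\e^{U_j}}b\ \text{ in }\Lambda_j,\qquad
\rho=\frac{\lambda_1+\lambda_2}{2b}\ \text{ in }Q,\qquad
b=8\pi(\mu_1+\mu_2)+A\frac{\lambda_1+\lambda_2}2 .
\end{equation}
Its energy is $\mathsf E=(\cD_1+\cD_2)/2b^2$, and it solves the MFE if and only
if $\Gamma=\lambda_1-\lambda_2$ vanishes.

Every equilibrium with $E>E_m$ has this form. Indeed $b>0$, since otherwise it
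would maximize the concave functional $\cS+b\cE$, on which the uniform density
does better. Moreover its normalized restriction to $\Lambda_j$ is a maximizer
in a domain of first kind, so that $\mu_j<1$.

Set $\xi=\mu_1-\mu_2$ and $\sigma=\mu_1+\mu_2-1$. For $\X_0$ we have
$\Gamma=-8\xi\sigma$, so there are two branches. On the symmetric one,
$\mu_1=\mu_2=\mu$, the energy
\[
\mathsf E=\frac{16\pi\Theta_0'(\mu)}{(16\pi+8A(1-\mu))^2}
\]
has positive derivative and goes from $E_m$ to $+\infty$. On the asymmetric
one, $\sigma=0$, the energy
\[
\mathsf E=\hat E(\xi)=
\frac{8\pi\big(\ln\frac4{1-\xi^2}-1\big)}{(8\pi+2A(1-\xi^2))^2}
\]
has positive derivative with respect to $\xi^2$ and goes from $E_c=\hat E(0)$
to $+\infty$. We fix $A>0$ so large that $E_c<E_1$. Let $\hat\xi(E)\ge0$ be the
inverse of $\hat E$, extended by $0$ for $E\le E_c$.

At a given energy $E>E_c$, the asymmetric solutions have smaller $b$ than the
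symmetric one, for which $\mu>\frac12$. If not, by \eqref{trial} they would
have larger $\lambda$. Then $\mu_1,\mu_2<\mu$, so $\cD_1+\cD_2$ and the energy
would be smaller. Integrating $\de\cS=-b\de\cE$ from $E_c$, we see that the
asymmetric solutions have larger entropy. Hence the equilibria of $\X_0$ with
$E>E_m$ have $\xi=\pm\hat\xi(E)$.

We also note that $\pa_\sigma\mathsf E>0$ on both branches. On the asymmetric
one, with $y=4/(1-\xi^2)\ge4$, this follows from $b\ge8\pi$, from
$y+2>4\ln y$, and from
\[
\pa_\sigma\ln\mathsf E=\frac{y-2}{2(\ln y-1)}-\frac{16\pi}b .
\]

Fix $E_-\in(E_m,E_c)$ at which the symmetric solution has $b<8\pi$. By Lemma
\ref{l:comp} we can shrink the neighborhood $\mathcal U$ of Lemma \ref{l:uniq}
so that
\begin{equation}\label{low}
E_{-8\pi}(\Omega)>E_-\quad\text{for every domain }\Omega\in\mathcal U .
\end{equation}

\subsubsection*{The choice of the deformations}
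With $k=k_1-k_2$, the competition between the two disks will be decided by the
sign of
\[
\omega(\xi)=\frac{1+\xi}2\,k\Big(\frac{1+\xi}2\Big)
-\frac{1-\xi}2\,k\Big(\frac{1-\xi}2\Big).
\]
Any odd polynomial $\omega$ is obtained by taking $k(\mu)=\omega(2\mu-1)$.

The span $\mathcal V$ of $1$ and of the functions $\frac{1-\mu}{n+1-2\mu}$,
$n\ge2$, is dense in $C^1([0,1])$. Indeed, if a continuous functional vanishes
on $\mathcal V$, its value on $(1-\zeta\mu)^{-1}$ is holomorphic in $|\zeta|<1$
and vanishes at $\zeta=\frac2{n+1}$ for all $n\ge2$. So the functional vanishes
on all polynomials.

For $p\in[-1,1]^N$ and a small $\delta>0$, consider the odd polynomial
\[
\xi\prod_{i=1}^N\big((\hat\xi(E_i)+\delta p_i)^2-\xi^2\big).
\]
In the corresponding polynomial $k$, replace each monomial by a fixed and
sufficiently good $C^1$ approximation in $\mathcal V$. We obtain
$k=\alpha(p)+\sum_{n=2}^Ka_n(p)\frac{1-\mu}{n+1-2\mu}$, with continuous
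coefficients, such that for all $p$:
\begin{itemize}
\item $\omega'(0)>0$, and $\omega(1)=k(1)=\alpha(p)$ has the sign of $(-1)^N$;
\item $\omega$ has exactly $N$ zeros $\xi_1^p<\dots<\xi_N^p$ in $(0,1)$, all
simple;
\item $\pm(\hat E(\xi_i^p)-E_i)>0$ when $p_i=\pm1$.
\end{itemize}
We deform $D_1$ with $\alpha=\alpha(p)$ and $c_n=2\sqrt{\max(a_n,0)}$, and
$D_2$ with $\alpha=0$ and $c_n=2\sqrt{\max(-a_n,0)}$. Then $k_1-k_2=k$. We call
$\X_{\eps,p}$ the resulting container. By comparison with concentric disks, it
tends to $\X_0$ as $\eps\to0$, uniformly in $p$. Let $j_*=1$ if $N$ is even and
$j_*=2$ if $N$ is odd.

\begin{theorem}[Equilibria of the disconnected model]\label{t:model}
One can choose $\bar E$ as in Lemma \ref{l:uniq} and $\eps>0$ so that, for all
$p$, the container $\X_{\eps,p}$ belongs to $\mathcal U$ and has the following
properties.
\begin{enumerate}[i)]
\item Every equilibrium with $E\ge\bar E$ gives mass larger than $2/3$ to
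$D_{j_*}$. The center of $D_{j_*}$ is the only maximum point of the Robin
function.
\item At every equilibrium with $E\in[E_-,\bar E]$, the map
$(\mu_1,\mu_2)\mapsto(\mathsf E,\Gamma)$ has invertible differential.
\item There are $E_1^p<\dots<E_N^p$ in $(E_c,\bar E)$, with
$\pm(E_i^p-E_i)>0$ when $p_i=\pm1$, such that at any other energy in
$[E_-,\bar E]$ there is at most one equilibrium.
\item Near $E_i^p$ the equilibria lie on two smooth branches parametrized by
$E$, with $b^l(E)>b^r(E)$. They lie on the first for $E<E_i^p$ and on the
second for $E>E_i^p$. The branches and the energies $E_i^p$ depend continuously
on $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
If the density \eqref{trial} has masses $m_0,m_1,m_2$ in
$Q,\Lambda_1,\Lambda_2$, and its normalized restrictions have energies
$e_1,e_2$, then
\begin{equation}\label{split}
\cS=m_0\ln\frac A{m_0}+\sum_{j=1}^2m_j\big(\sS_{\Lambda_j}(e_j)-\ln m_j\big),
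\qquad\cE=m_1^2e_1+m_2^2e_2 .
\end{equation}
Conversely, any positive $m_j,e_j$ with $m_0+m_1+m_2=1$ give a density with
this entropy and this energy.

\emph{Large energies.} Consider equilibria with $\eps\to0^+$ and
$E\to+\infty$. By Lemma \ref{l:conc}, along a subsequence they concentrate at
the center of a disk $D_j$, and $b\to8\pi$. So $m_j\to1$ and $\mu_j\to1$, while
the mass and the parameter $\mu$ of the other disk tend to $0$. If $j\ne j_*$,
we exchange $(m_1,e_1)$ and $(m_2,e_2)$. By \eqref{seps} the entropy increases
by $\eps^2(|k(1)|+o(1))$, which is impossible. This proves the first claim in
i) for all large $\bar E$ and small $\eps$. We fix $\bar E$, larger also than
$\max_p\hat E(\xi_N^p)$.

At the point $\Phi_\eps(z)$ of a deformed disk, $4\pi$ times the Robin function
equals $2\ln(1-|z|^2)+\ln|\Phi_\eps'(z)|^2$. For small $\eps$ its maximum is
$\eps^2\alpha$, attained only at $z=0$. This completes i).

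\emph{Expansions for bounded energies.} Let $\mathcal C$ be the compact set of
the solutions for $\X_0$ with $E\in[E_-,\bar E]$ and $\xi=\pm\hat\xi(E)$. By
Lemma \ref{l:comp}, the equilibria in this range approach $\mathcal C$ as
$\eps\to0$. Since $\pa_\sigma\mathsf E>0$, for small $\eps$ we can use
$(E,\xi)$ as coordinates for the densities \eqref{trial} near $\mathcal C$. By
Proposition \ref{p:def} and \eqref{Theta}, $\Gamma$ and the entropy have the
expansions
\[
\Gamma_\eps=-8\xi\sigma_0(E,\xi)+\eps^2\Gamma_1+O(\eps^3),\qquad
S_\eps=S_0+\eps^2S_1+O(\eps^3)
\]
in $C^2$, uniformly in $p$. Here $\sigma_0$ is the value of $\sigma$ for
$\eps=0$, and $\sigma_0$ and $S_0$ are even in $\xi$.

At fixed $(E,\xi)$, the variables $m_j,e_j$ in \eqref{split} move by
$O(\eps^2)$ and keep the total mass and energy fixed. On $\mathcal C$ the
unperturbed entropy is stationary under such variations. So on $\mathcal C$ we
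have $\pa_\xi S_0=0$ and, by \eqref{seps},
$S_1=m_1k_1(\mu_1)+m_2k_2(\mu_2)$, where $m_j=8\pi\mu_j/b$. In particular
\begin{equation}\label{odd}
S_1(E,\xi)-S_1(E,-\xi)=\frac{8\pi}b\,\omega(\xi)\qquad\text{for }E=\hat E(\xi).
\end{equation}

\emph{Energies near $E_c$.} At the point $(E_c,0)$ we have $\pa_\xi S_1>0$ by
\eqref{odd}, and $\pa_\xi^2\sigma_0=-\hat E''(0)/\pa_\sigma\mathsf E<0$. By
\eqref{Theta},
$\lambda_j(\mu)=8\mu(1-\mu)(1-\eps^2(\mu k_j)'+O(\eps^3))$, so that
$\Gamma_1(E_c,0)=-2\omega'(0)<0$. Hence, in a small square centered at
$(E_c,0)$ and independent of $\eps$ and $p$, for small $\eps$ and $\xi>0$ we
have $\Gamma_\eps(E,0)\ne0$, $S_\eps(E,\xi)>S_\eps(E,-\xi)$, and
\[
\pa_\xi\frac{\Gamma_\eps}\xi=-8\pa_\xi\sigma_0
+\frac{\eps^2}{\xi^2}\big(\xi\pa_\xi\Gamma_1-\Gamma_1+O(\eps)\big)>0 .
\]
So an equilibrium in the square has $\xi>0$, is unique at its energy, and
satisfies $\pa_\xi\Gamma_\eps\ne0$, which is ii). For a small $\delta'>0$, and
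then for small $\eps$, all the equilibria with $|E-E_c|\le\delta'$ lie in the
square. We also require $E_c+\delta'<\min_p\hat E(\xi_1^p)$.

\emph{The remaining energies.} On the part of $\mathcal C$ where
$|E-E_c|\ge\delta'$ we have $\pa_\xi(\xi\sigma_0)\ne0$. So ii) holds there, and
by the implicit function theorem the nearby zeros of $\Gamma_\eps$ form one
branch for $E\le E_c-\delta'$ and two branches
$\xi=\pm\hat\xi(E)+O(\eps^2)$ for $E\ge E_c+\delta'$. By \eqref{odd} and
$\pa_\xi S_0=0$, the difference between the entropies of the two branches is
\[
\eps^2\,\frac{8\pi}b\,\omega(\hat\xi(E))+O(\eps^3)
\qquad\text{in }C^1([E_c+\delta',\bar E]).
\]
For small $\eps$ it has exactly $N$ zeros $E_i^p=\hat E(\xi_i^p)+O(\eps)$, all
simple. Since $\de\cS=-b\de\cE$ on each branch, the branch with larger entropy
on the left of a zero has strictly larger $b$. This proves iii) and iv).
\end{proof}

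\section{Dumbbell domains with a comb}\label{s:dumb}

We now replace the reservoir by a fine comb and join the three pieces.

\begin{theorem}[Prescribed transitions]\label{t:prescribed}
For every finite set $\{E_1,\dots,E_N\}\subset(0,+\infty)$ there is a simply
connected domain $\Omega$ with $\cT(\Omega)=\{E_1,\dots,E_N\}$.
\end{theorem}

For the empty set we take a disk. Otherwise we fix $\bar E$ and $\eps$ as in
Theorem \ref{t:model}, and write $\X_p=\X_{\eps,p}$.

Cut from $Q$ many thin parallel slits, which start from one side and almost
reach the opposite one. Join $D_1$ to $D_2$, and $D_2$ to this comb, by two thin
channels, and smooth the corners. We obtain simply connected domains
$\Omega_n\supset D_1\cup D_2$ such that
$|\Omega_n\triangle(D_1\cup D_2\cup Q)|\to0$, and such that every point of
$\Omega_n\setminus(D_1\cup D_2)$ is within $1/n$ of $\pa\Omega_n$. As $\eps$ is
small, with a cut-off we can extend the deformations of $D_1$ and $D_2$ to a
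diffeomorphism $T_p$ of the plane, which is the identity away from the disks and
depends continuously on $p$. We set $\Omega_{n,p}=T_p(\Omega_n)$.

\begin{lemma}\label{l:conv}
If $p_n\to p$, then $\Omega_{n,p_n}\to\X_p$. For fixed $n$, the domain
$\Omega_{n,p}$ depends continuously on $p$.
\end{lemma}

\begin{proof}
Only the convergence of the Green operators needs a proof. Let $\Phi$ map $D$
conformally onto a simply connected domain, with $\Phi(0)=x$ and
$\Phi(\zeta)=y$, and let $d(x)$ be the distance from the boundary. Koebe's
theorems give $|x-y|\le4d(x)|\zeta|/(1-|\zeta|)^2$, so
\[
2\pi G(x,y)=\ln\frac1{|\zeta|}\le\frac{1-|\zeta|}{\sqrt{|\zeta|}}
\le2\sqrt{\frac{d(x)}{|x-y|}} .
\]
Hence $G1\le C\sqrt d$. Let $\Lambda,\Lambda'\subset B$ have simply connected
components. Since $(G-G')g$ is harmonic in $\Lambda\cap\Lambda'$, the maximum
principle gives
$\|G-G'\|_{L^\infty\to L^\infty}\le
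C\,d_H(\bar B\setminus\Lambda,\bar B\setminus\Lambda')^{1/2}$.
\end{proof}

\begin{lemma}\label{l:local}
Let $p_n\to p$, and let $\rho_n,\tilde\rho_n$ be maximizers in
$\Omega_{n,p_n}$ with equal energies in $[E_-,\bar E]$. If they converge, as in
Lemma \ref{l:comp}, to the same equilibrium of $\X_p$, then
$\rho_n=\tilde\rho_n$ for large $n$.
\end{lemma}

\begin{proof}
For $\lambda>0$ and $U\in L^\infty(B)$, consider
\[
\mathcal F(\lambda,U)=\Big(U-\lambda G\e^U,\
\frac{\int_XU\e^U}{2\lambda(\int_X\e^U)^2}\Big),
\]
which equals $(0,E)$ at a solution of energy $E$. The analogous maps for
$\Omega_{n,p_n}$ converge to $\mathcal F$ locally in $C^1$. So they are
injective in a fixed neighborhood of the limit equilibrium, provided that
$\de\mathcal F$ is invertible there. As $\de\mathcal F$ is Fredholm of index
zero, it is enough to show that it is injective.

Let $(\dot\lambda,\dot U)$ be in the kernel, so that $\dot U=0$ outside
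$\Lambda$, and let $8\pi\dot\mu_j$ be the corresponding variation of
$\lambda\int_{\Lambda_j}\e^U$. In $\Lambda_j$, the function
$\dot U-\dot\mu_j\pa_\mu U_j$ solves the linearized MFE at the fixed parameter
$8\pi\mu_j<8\pi$. By Theorem \ref{t:cvp} it vanishes, and then
$\dot\lambda=\lambda_j'\dot\mu_j$ for $j=1,2$. So $(\dot\mu_1,\dot\mu_2)$
annihilates both $\de\Gamma$ and $\de\mathsf E$, and it is zero by Theorem
\ref{t:model}-ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:prescribed}]
Choose $\eta,c>0$ so small that, for all $p$, the intervals
$J_i^p=[E_i^p-\eta,E_i^p+\eta]$ are disjoint and contained in the range of
Theorem \ref{t:model}-iv), that $\min_{J_i^p}b^l>\max_{J_i^p}b^r+2c$, and that
$E_i\notin J_i^p$ when $p_i=\pm1$. We claim that, for $n$ large and for all
$p$, the domain $\Omega_{n,p}$ has exactly one transition $E_i^{n,p}$ in each
$J_i^p$, with $\beta^+-\beta^-\ge c$, and has no other transition. It suffices
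to prove this along an arbitrary sequence with $n\to\infty$ and $p_n\to p$.

For large $n$ we have $\Omega_{n,p_n}\in\mathcal U$, so by \eqref{low} there is
no transition in $(0,E_-]$. By Lemmas \ref{l:comp} and \ref{l:conc} and Theorem
\ref{t:model}-i), for large $n$ all the maximizers with $E\ge\bar E$ give mass
larger than $1/2$ to $D_{j_*}$. They are unique by Lemma \ref{l:uniq}, so by
Theorem \ref{t:finite} there is no transition in $[\bar E,+\infty)$. At a
transition in $[E_-,\bar E]$ there are two distinct maximizers, which by Lemma
\ref{l:local} cannot have the same limit. So these transitions can accumulate
only at the points $E_i^p$.

Let $\bar b$ be the midpoint between $\max_{J_i^p}b^r$ and $\min_{J_i^p}b^l$.
By Lemma \ref{l:comp}, for large $n$ the maximizers with energy in $J_i^{p_n}$
satisfy $|b-\bar b|>c/2$, with $b>\bar b$ at the left end and $b<\bar b$ at the
right end. By Lemma \ref{l:local}, at each energy there is at most one
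maximizer on each side of $\bar b$. By Theorem \ref{t:finite}, $-\sS'$ is
piecewise continuous and can only jump downwards. It avoids $\bar b$, and each
of its jumps crosses $\bar b$. So it jumps exactly once, and the claim is
proved.

Now fix such an $n$, and let $p'\to p$. By Lemmas \ref{l:conv} and
\ref{l:comp}, at any limit point of $E_i^{n,p'}$ the domain $\Omega_{n,p}$ has
two maximizers whose values of $\beta$ differ by at least $c$. This point lies
in $J_i^p$, so it is $E_i^{n,p}$. Thus the map $p\mapsto(E_i^{n,p}-E_i)_{i}$ is
continuous on $[-1,1]^N$, and its $i$-th component has the sign of $p_i$ on the
faces $p_i=\pm1$. By the Poincar\'e--Miranda theorem it vanishes at some $p$,
and we take $\Omega=\Omega_{n,p}$.
\end{proof}

\appendix
\section{Deformed disks}\label{app}

Here we prove Proposition \ref{p:def}. Let $h=\re\sum c_nz^n$ and
$H=\ln|\Phi_\eps'|^2=\eps h+\eps^2\alpha$. Transporting the densities to $D$,
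and using the conformal invariance of the energy,
\[
\Theta_\eps(\mu)=\max_\rho\Big(\cS_D(\rho)+8\pi\mu\,\cE_D(\rho)+\int_DH\rho\Big).
\]
By Theorem \ref{t:cvp} and the implicit function theorem, the maximizer
$\rho_\eps$ and $\Theta_\eps$ are analytic in $(\mu,\eps)$ near every point
$(\mu,0)$ with $\mu<1$. Here and below the dependence on $\alpha$ and on the
$c_n$ is analytic as well.

\emph{The second order term.} We have
$\pa_\eps\Theta_\eps=\int(h+2\eps\alpha)\rho_\eps$, which vanishes at $\eps=0$
because $\rho_0$ is radial. The second derivative at $\eps=0$ is
$2\alpha+\int\rho_0\varphi h$, where $\varphi=\pa_\eps\ln\rho_\eps|_{\eps=0}$.
By nondegeneracy, $\varphi$ is the only solution of
\[
-\Delta\varphi=8\pi\mu\rho_0\varphi,\qquad
(\varphi-h)|_{\pa D}\ \text{constant},\qquad\int_D\rho_0\varphi=0 .
\]
With $s=\mu/(1-\mu)$ we have $8\pi\mu\rho_0=8s/(1+sr^2)^2$, and one checks in
polar coordinates that
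\[
\varphi=\sum_nc_n\frac{r^n\cos n\vartheta}{n+1-2\mu}
\Big(n+\frac{1-sr^2}{1+sr^2}\Big).
\]
Since $\varphi=h$ on $\pa D$, Green's formula gives
\[
8\pi\mu\int_D\rho_0\varphi h=\int_{\pa D}h\,\pa_r(h-\varphi)
=\pi\sum_nc_n^2\,\frac{4\mu(1-\mu)}{n+1-2\mu}.
\]
Therefore $\frac12\pa_\eps^2\Theta_\eps|_{\eps=0}=k$.

\emph{Analyticity at $\mu=1$.} For $\nu$ near $1$ we look for $c\in\R$ and for
a holomorphic $f\in C^{1,1/2}(\bar D)$, with $f'(0)=1$ and $f''(0)=0$, such
that
\[
w=c+\ln\frac{|f'|^2}{(1-\nu+\nu|f|^2)^2}\quad\text{equals }H\text{ on }\pa D .
\]
For $\eps=0$ a solution is $c=0$, $f=z$. At $\nu=1$, the linearization in the
direction $\dot c$, $\dot f=\sum_{j\ne1,2}a_jz^j$ is
\[
\dot c+2\re\sum_{j\ne1,2}(j-2)a_jz^{j-1}.
\]
Every Fourier mode occurs exactly once, and conjugation is bounded on
$C^{1/2}(\pa D)$, so this is an isomorphism onto $C^{1/2}(\pa D)$. We obtain a
solution $(c,f)$ which is analytic in $(\nu,\eps)$ near $(1,0)$.

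For $\nu<1$, the function $(w-H)\circ\Phi_\eps^{-1}$ solves \eqref{gelfand} in
$\Phi_\eps(D)$ with $\lambda=8\nu(1-\nu)\e^{-c}$. By Stokes' theorem, as in
Proposition \ref{p:chart}, its parameter $b=8\pi\mu$ is given by
\[
1-\mu=(1-\nu)M,\qquad
M=\frac1{2\pi}\oint_{\pa D}\frac{\de\arg f}{1-\nu+\nu|f|^2}.
\]
The function $M$ is analytic and equals $1$ for $\eps=0$. So $\nu$ is an
analytic function of $(\mu,\eps)$ near $(1,0)$, and for $\mu<1$ we have found
the unique solution of the MFE. Its normalization is
\[
Z_\eps=\frac{8\pi\mu}\lambda=\frac\pi{1-\mu}\cdot\frac{\mu M\e^c}\nu .
\]
Hence $\ln(Z_\eps/Z_0)$ is analytic in $(\mu,\eps)$ near
$[-1,1]\times\{0\}$. By \eqref{Theta}, the same holds for
\[
\Theta_\eps(\mu)-\Theta_0(\mu)=\int_0^1\ln\frac{Z_\eps}{Z_0}(u\mu)\de u .
\]
This proves the expansion of $\Theta_\eps$. It also shows that the energy
$\Theta_\eps'/8\pi$ diverges as $\mu\to1$, so the domain is of first kind.

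\emph{The entropy.} By Theorem \ref{t:cvp},
$\sS_\eps(e)=\min_{\mu'<1}(\Theta_\eps(\mu')-8\pi\mu'e)$. Let
$8\pi e=\Theta_0'(\mu)$ with $\mu\in[-\frac12,1)$. Since
$\Theta_0''\ge\frac1{12}$ on $[-1,1)$, the minimum point is
$\mu_\eps=\mu+O(\eps^2)$. The difference $\sS_\eps(e)-\sS_0(e)$ lies between
the values of $\Theta_\eps-\Theta_0$ at $\mu_\eps$ and at $\mu$, and
\eqref{seps} follows.

\end{document}
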